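\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[super,compress]{cite}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arcoth}{arcoth}
\begin{document}

\title{Tachyon constant-roll inflation in Randall-Sundrum II cosmology\\ with bulk gravitational corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve tachyon constant-roll inflation on a Randall-Sundrum II brane of arbitrary tension and calculate the scalar and tensor spectra in five dimensions to next-to-leading order in slow roll. The bulk correction to the scalar spectrum is a single explicit integral, which at high energy equals $(2/3-\pi^2/36)\varepsilon_1$. This is about a third of the published numerical value, and we identify the contribution missing from that value. We also derive the first-order correction to the tensor spectrum. The resulting second-order expressions for $n_{\rm s}$, $r$ and the consistency relation hold for any slow-roll potential. With 60 e-folds of constant roll, $r<0.034$ implies $n_{\rm s}\lesssim0.954$ for every brane tension, in conflict with current data.
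\end{abstract}

\section{Introduction}

Inflation\cite{Guth} is tested mainly through the scalar spectral index $n_{\rm s}$ and the tensor-to-scalar ratio $r$. In the second Randall-Sundrum model (RSII)\cite{RS}, the fifth dimension affects these parameters in two ways. It changes the Friedmann equation, and it couples the fluctuations on the brane to a continuum of Kaluza-Klein (KK) gravitons.

Stojanovic et al.\cite{Source} combined RSII cosmology with a tachyon inflaton\cite{Sen} and the constant-roll condition\cite{Motohashi,Anguelova}, following the canonical model of Ref.~\citen{Mohammadi}. They solved the background in the low- and high-energy limits, evaluated $n_{\rm s}$ and $r$ to second order, and found almost no difference between the two limits. Later papers addressed the attractor\cite{Attractor} and the holographic braneworld\cite{Holographic}. The formulas used in Ref.~\citen{Source} are the four-dimensional ones\cite{Steer} with a modified sound speed.

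The five-dimensional spectra are known at leading order\cite{MWBH,LMW,Huey}. At the next order, Refs.~\citen{Ramirez} and \citen{Calcagni} calculated the scalar spectrum without the KK modes. Koyama et al.\cite{KMRWH,KMW} included these modes numerically for a canonical field. They noted that $r$ could not be obtained to the same order because the tensor correction was missing. For tensors, a rule that maps the four-dimensional spectrum to the five-dimensional one was found for a sudden small change of the Hubble rate\cite{KKT}. For smooth evolution it was tested numerically\cite{KT} and used as an ansatz\cite{Calcagni2}; see also Ref.~\citen{Seery}. Recently, Aoki\cite{Aoki} applied a spectral representation of the KK continuum to the inflaton four-point function.

Here we derive both first-order corrections analytically, for any brane tension. For scalars, we reduce the problem to a continuum of copies of quasi-single-field inflation\cite{ChenWang,PiSasaki}. Our result disagrees with Ref.~\citen{KMW}. We therefore obtain its high-energy limit a second time by the method of that reference, and we also reproduce the numbers given there. For tensors, we treat the motion of the brane as a perturbation of the boundary. The spectra are expansions in the slow-roll parameters about the adiabatic vacuum, with an anti-de Sitter bulk as the background. As usual in such calculations, we do not bound the higher-order terms.

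Section 2 fixes the notation, and Section 3 gives the exact background and its attractor property. The spectra are derived in Section 4. In Section 5 we obtain $n_{\rm s}$ and $r$ and confront the model with observations. Section 6 contains the conclusions.

\section{Slow-roll parameters and constant roll}

With $dN=Hdt$, we use the parameters
\begin{equation}
\varepsilon_1=-\frac{\dot H}{H^2},\qquad
\varepsilon_{i+1}=\frac{d\ln|\varepsilon_i|}{dN},\qquad
\eta=-\frac{\ddot H}{2H\dot H}=\varepsilon_1-\frac12\varepsilon_2 .
\end{equation}
Let $\eta<1$ be constant, and let inflation end at $\varepsilon_1=1$, where $H=H_{\rm f}$. Since $\dot H+\eta H^2$ is conserved,
\begin{equation}
(\varepsilon_1-\eta)H^2=(1-\eta)H_{\rm f}^2 .
\label{first}
\end{equation}
At $N_{\rm f}$ e-folds before the end, integration of $d\varepsilon_1/dN=2\varepsilon_1(\varepsilon_1-\eta)$ gives\cite{Source}
\begin{equation}
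\varepsilon_1=\frac{\eta}{1-(1-\eta)e^{-2\eta N_{\rm f}}},\qquad
\varepsilon_2=2(\varepsilon_1-\eta),\qquad \varepsilon_3=2\varepsilon_1 .
\label{eps}
\end{equation}

We will need one standard result\cite{StewartLyth}. Consider a Fourier mode $Q$ with the action $\frac12\int d\tau\,Z^2(|Q'|^2-k^2|Q|^2)$, where $Z^2=Z_0^2\tau^{-2}(-k\tau)^{-s}$. In the adiabatic vacuum, its spectrum at $\tau\to0^-$ is
\begin{equation}
{\cal P}_Q=\frac{2^{s}}{4\pi^2Z_0^2}\,\frac{\Gamma^2(\frac{3+s}{2})}{\Gamma^2(\frac32)}
=\frac{1-Cs+O(s^2)}{4\pi^2Z_0^2},\qquad C=\gamma_{\rm E}+\ln2-2\simeq-0.7296 .
\label{SL}
\end{equation}

\section{Constant-roll inflation at arbitrary brane tension}

\subsection{The exact solution}

Let $\lambda$ be the brane tension and $\ell$ the bulk curvature radius. The gravitational couplings satisfy $\kappa_5^2=\ell\kappa_4^2=6/(\lambda\ell)$. In terms of $y=1+\rho/\lambda$, the RSII Friedmann equations read
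\begin{equation}
\ell^2H^2=y^2-1,\qquad \dot H=-\frac{\kappa_4^2}{2}\,y\,(\rho+p).
\label{Fried}
\end{equation}
Standard cosmology is the limit $y\to1$, and the high-energy limit is $y\to\infty$.

A tachyon with the Lagrangian $-V(\theta)\sqrt{1+(\partial\theta)^2}$ has $\rho=V/\sqrt{1-\dot\theta^2}$, $\rho+p=\rho\dot\theta^2$, and the sound speed $c_{\rm s}^2=1-\dot\theta^2$. Then (\ref{Fried}) yields
\begin{equation}
\dot\theta^2=\frac{y+1}{3y}\,\varepsilon_1 ,
\label{thetadot}
\end{equation}
so $c_{\rm s}^2>1/3$ during inflation. By (\ref{first}), the combination $R=(y^2-1)\varepsilon_1$ is the polynomial $R(y)=\eta(y^2-1)+(1-\eta)\ell^2H_{\rm f}^2$. Taking $\dot\theta>0$ and using the continuity equation $\dot y=-3H(y-1)\dot\theta^2$, we find
\begin{equation}
V=\lambda(y-1)\sqrt{1-\frac{R(y)}{3y(y-1)}},\qquad
\theta_{\rm f}-\theta=\frac{\ell}{\sqrt3}\int_{y_{\rm f}}^{y}\frac{dy'}{y'-1}\sqrt{\frac{y'}{(y'+1)R(y')}} .
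\label{potential}
\end{equation}
This gives the potential parametrically, through an elliptic integral. The solutions of Ref.~\citen{Source} are its limits $y\to1$ and $y\to\infty$.

\subsection{The attractor behavior}

Along (\ref{potential}), $\rho$ decreases and $\dot\theta^2$ increases, so $V_{,\theta}<0$. Since $\ddot\theta=-V_{,\theta}/V>0$ whenever $\dot\theta=0$, every solution in this potential that starts with $\dot\theta>0$ keeps that sign. It obeys
\begin{equation}
\frac{d\rho}{d\theta}=-3H\Pi,\qquad \Pi=\rho\dot\theta=\sqrt{\rho^2-V^2}.
\end{equation}
Compare two such solutions at equal $\theta$, with $\rho_1>\rho_2$. They cannot cross, and they satisfy $H_1>H_2$ and $\dot\theta_1>\dot\theta_2$. Therefore
\begin{equation}
H_1\Pi_1-H_2\Pi_2\geq H_1\frac{\rho_1^2-\rho_2^2}{\rho_1\dot\theta_1+\rho_2\dot\theta_2}\geq\frac{H_1}{\dot\theta_1}(\rho_1-\rho_2).
\end{equation}
Thus $\rho_1-\rho_2$ decays at least as fast as $e^{-3N_1}$, where $N_1$ counts e-folds along the first solution. With $d\ln\rho_1/dN_1=-3\dot\theta_1^2$ we obtain
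\begin{equation}
0<\dot\theta_1^2-\dot\theta_2^2\leq2\,\frac{\rho_1-\rho_2}{\rho_1}\leq2\exp\left[-3\int(1-\dot\theta_1^2)\,dN_1\right].
\end{equation}
This is a nonlinear form of the Hamilton-Jacobi argument\cite{Salopek,Guo}. It holds for any tension and for deviations of any size.

\section{Power spectra in RSII cosmology}

This section assumes only that the $\varepsilon_i$ are small. It also covers a canonical inflaton, for which $c_{\rm s}=1$. We write the bulk metric as
\begin{equation}
ds_5^2=\frac{\ell^2}{z^2}(-dT^2+d{\bf x}^2+dz^2)
=A^2(\xi)\left(d\xi^2+\frac{-d\tau^2+d{\bf x}^2}{\tau^2}\right),\qquad A=\frac{\ell}{\sinh\xi},
\end{equation}
where $z=-\tau\sinh\xi$ and $T=\tau\cosh\xi$. The brane is at $z=\ell/a$, and the bulk consists of two copies of the region of larger $z$. A de Sitter brane lies at constant $\xi=\xi_{\rm b}$, with $A(\xi_{\rm b})=1/H$ and $\cosh\xi_{\rm b}=y$.

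\subsection{The action for scalar perturbations}

Scalar perturbations of the bulk derive from a master variable $\Omega$\cite{Mukohyama,Kodama}. For any expansion history, and for matter without anisotropic stress, its wave equation, junction condition and Weyl fluid are given by Eqs.~(18), (28) and (29) of Ref.~\citen{Cardoso}; see also Ref.~\citen{Deffayet}. In terms of $\chi=k^2z^3\Omega/(6\ell^4)$, these equations become
\begin{gather}
\Box_5\chi+\frac{4}{\ell^2}\chi=0,\qquad
\left[\partial_n\chi-\frac{2y}{\ell}\chi\right]_{\rm b}=-\frac{\kappa_5^2}{6}\,\delta\rho,
\label{bulk}\\
\kappa_4^2\,\delta\rho_{\cal E}=\frac{2k^2}{a^2}\chi_{\rm b},\qquad
\kappa_4^2\,\delta q_{\cal E}=2(\dot\chi_{\rm b}+2H\chi_{\rm b}).
\label{weyl}
\end{gather}
The unit normal $n$ points into the bulk, $\delta\rho$ is the comoving density perturbation, and the subscript b denotes values on the brane.

In the gauge $\delta\theta=0$, we write the brane metric as
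\begin{equation}
ds^2=-(1+2\phi)dt^2+2\partial_iS\,dt\,dx^i+a^2(1+2{\cal R})d{\bf x}^2 .
\end{equation}
In this gauge $\delta p=c_{\rm s}^2\delta\rho$, and the Euler equation gives $\delta p=-(\rho+p)\phi$. The momentum constraint, the energy constraint and the continuity equation, with the sources (\ref{weyl}), are
\begin{gather}
\dot{\cal R}-H\phi=\dot\chi_{\rm b}+2H\chi_{\rm b},\\
3H(\dot{\cal R}-H\phi)+\frac{k^2}{a^2}({\cal R}+HS)=-\dot H\frac{\delta\rho}{\rho+p}+\frac{k^2}{a^2}\chi_{\rm b},\\
\delta\dot\rho+3H\delta\rho+(\rho+p)\left[3(\dot{\cal R}-H\phi)+\frac{k^2}{a^2}S\right]=0 .
\end{gather}
We introduce $\zeta={\cal R}-\chi_{\rm b}$ and use the second equation to eliminate the square bracket from the third. The result is
\begin{equation}
\dot\zeta-2H\chi_{\rm b}=-Hc_{\rm s}^2\frac{\delta\rho}{\rho+p},\qquad
\frac{d}{dt}\left(\frac{a^3\delta\rho}{H}\right)=\frac{a(\rho+p)k^2}{H^2}\,\zeta .
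\label{brane}
\end{equation}
Equations (\ref{bulk}) and (\ref{brane}) involve no slow-roll approximation. They follow from the action
\begin{align}
{\cal S}={}&\int dt\,d^3x\,\frac{a^3(\rho+p)}{2H^2}\left[\frac{(\dot\zeta-2H\chi_{\rm b})^2}{c_{\rm s}^2}-\frac{(\nabla\zeta)^2}{a^2}\right]\nonumber\\
&-\frac{6}{\kappa_5^2}\left\{\int d^5x\sqrt{-g_5}\left[(\partial\chi)^2-\frac{4}{\ell^2}\chi^2\right]+\int dt\,d^3x\,a^3\,\frac{2y}{\ell}\chi_{\rm b}^2\right\},
\label{action}
\end{align}
where the bulk integral covers one copy. The equations fix the relative normalization of the terms. The coefficient of the bulk term does not depend on the matter on the brane, so we may take it from the action for a canonical field on a de Sitter brane, Eq.~(2.37) of Ref.~\citen{KMRWH}. As a check, setting $\chi=0$ leaves the usual action of the curvature perturbation with its usual normalization.

\subsection{The scalar spectrum}

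First we ignore the mixing of $\zeta$ with $\chi$. The sound speed is constant to first order, and $a=-(1+\varepsilon_1)/(H\tau)$. We may then apply (\ref{SL}) with $k\to c_{\rm s}k$, which supplies a factor $c_{\rm s}^{-3}$, and with
\begin{equation}
Z_0^2=(1+2\varepsilon_1)\frac{\rho+p}{c_{\rm s}^2H^4},\qquad
s=\frac{d}{dN}\ln\frac{\rho+p}{H^4}=(3-y^{-2})\varepsilon_1+\varepsilon_2 .
\label{s}
\end{equation}
Here we used (\ref{Fried}) and $dy/dN=-\varepsilon_1(y^2-1)/y$. With all quantities evaluated at $k=aH$,
\begin{equation}
{\cal P}_0=\frac{\kappa_4^2yH^2}{8\pi^2\varepsilon_1c_{\rm s}}\,(1-2\varepsilon_1-Cs).
\label{P0}
\end{equation}

For the canonical variable $\varphi=\sqrt{\rho+p}\,\zeta/H$, the mixing term in (\ref{action}) is $-2a^3\sqrt{\rho+p}\,\chi_{\rm b}\dot\varphi$. It is of order $\sqrt{\varepsilon_1}$ and enters the spectrum quadratically. Its effect may therefore be calculated on a de Sitter brane with $c_{\rm s}=1$. The term proportional to $(\rho+p)\chi_{\rm b}^2$ affects $\langle\zeta\zeta\rangle$ only at order $\varepsilon_1^2$.

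The free bulk field separates as $\chi\propto A^{-3/2}w_\mu(\xi)\sigma_\mu$. Here $\sigma_\mu$ is a four-dimensional field of mass squared $(9/4+\mu^2)H^2$, and
\begin{equation}
-w_\mu''-\frac{w_\mu}{4\sinh^2\xi}=\mu^2w_\mu,\qquad
\left[w_\mu'-\tfrac12\coth\xi\;w_\mu\right]_{\rm b}=0 .
\label{radial}
\end{equation}
There is no bound state. Indeed, $w_\mu'-\frac12\coth\xi\,w_\mu$ vanishes on the brane and solves the Schr\"odinger equation with the positive potential $3/(4\sinh^2\xi)$. For a bound state it would vanish identically, but $w=\sqrt{\sinh\xi}$ is not normalizable. Hence all free modes of $\chi$ decay as $a^{-3/2}$. The source $\delta\rho$ decays too, so ${\cal R}\to\zeta$ at late times.

We normalize the $w_\mu$ to $\delta(\mu-\mu')$. For $\mu^2=-\nu^2$ with ${\rm Re}\,\nu>0$, the decaying solution of the differential equation in (\ref{radial}) is $w=\sqrt{\sinh\xi}\,Q_{\nu-1/2}(\cosh\xi)$, where $Q$ is the Legendre function of the second kind. The Green function with both points on the brane is thus
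\begin{equation}
G(\nu)=\int_0^\infty\frac{w_\mu^2(\xi_{\rm b})\,d\mu}{\mu^2+\nu^2}
=\left[\frac{w}{\frac12\coth\xi\,w-w'}\right]_{\rm b}
=-\frac{Q_{\nu-1/2}(y)}{\sqrt{y^2-1}\;Q'_{\nu-1/2}(y)} .
\label{G}
\end{equation}
For canonically normalized $\sigma_\mu$, the action (\ref{action}) gives $\chi_{\rm b}=(\kappa_5^2H/12)^{1/2}\int d\mu\,w_\mu(\xi_{\rm b})\sigma_\mu$. The mixing then takes the form $a^3\int d\mu\,\varrho_\mu\sigma_\mu\dot\varphi$, with
\begin{equation}
\frac{\varrho_\mu^2}{H^2}=\alpha\,w_\mu^2(\xi_{\rm b}),\qquad
\alpha=\frac{\kappa_5^2(\rho+p)}{3H}=\frac{2\sqrt{y^2-1}}{3y}\,\varepsilon_1 .
\label{alpha}
\end{equation}

The problem with a single massive field has been solved in the in-in formalism\cite{ChenWang,PiSasaki}. A coupling $a^3\varrho\,\sigma\dot\varphi$ to a field of mass squared $(9/4+\mu^2)H^2$ multiplies the late-time spectrum of $\varphi$ by $1+2{\cal C}(\mu)\varrho^2/H^2+O(\varrho^4)$, where
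\begin{equation}
{\cal C}(\mu)=\frac{\pi^2}{4\cosh^2\pi\mu}+\frac18{\rm Re}\left[\psi'\!\left(\tfrac34+\tfrac{i\mu}{2}\right)-\psi'\!\left(\tfrac14+\tfrac{i\mu}{2}\right)\right]
=\frac14{\rm Re}\,\psi'\!\left(\tfrac34+\tfrac{i\mu}{2}\right).
\end{equation}
Here $\psi'$ is the trigamma function, and the second form follows from its reflection formula. At order $\varrho^2$ different fields contribute additively, so
\begin{equation}
\frac{\delta{\cal P}}{{\cal P}_0}=2\alpha\int_0^\infty d\mu\,w_\mu^2(\xi_{\rm b})\,{\cal C}(\mu)\equiv{\cal B}(y)\,\varepsilon_1 .
\label{sum}
\end{equation}

To perform the integral, we introduce the average
\begin{equation}
\langle\,\cdot\,\rangle=\frac{\pi}{4}\int_{-\infty}^{\infty}\frac{(\,\cdot\,)\,d\omega}{\cosh^2(\pi\omega/2)},\qquad
\langle e^{-i\omega t}\rangle=\frac{t}{\sinh t}.
\end{equation}
For ${\rm Re}\,c>0$ it satisfies
\begin{equation}
\left\langle\frac{1}{c+i\omega}\right\rangle=\int_0^\infty\frac{te^{-ct}}{\sinh t}\,dt=\frac12\psi'\!\left(\frac{c+1}{2}\right).
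\label{identity}
\end{equation}
Adding the cases $c=\frac12\pm i\mu$ and writing $\nu=\frac12+i\omega$, we obtain
\begin{equation}
4{\cal C}(\mu)=\left\langle\frac{2\nu}{\mu^2+\nu^2}\right\rangle=\left\langle\frac{1}{(\mu+\omega)^2+\frac14}\right\rangle .
\label{Cavg}
\end{equation}
The first form turns (\ref{sum}) into $\alpha\langle\nu G(\nu)\rangle$. With (\ref{G}) and (\ref{alpha}), we arrive at
\begin{equation}
{\cal B}(y)=-\frac{\pi}{6y}\int_{-\infty}^{\infty}d\omega\,\frac{\frac12+i\omega}{\cosh^2(\pi\omega/2)}\,\frac{Q_{i\omega}(y)}{Q'_{i\omega}(y)} .
\label{B}
\end{equation}

The exchange of the two integrations is justified by the inequality
\begin{equation}
\frac{\mu^2+\frac14}{(\mu\pm\omega)^2+\frac14}\leq\Lambda\equiv\left(|\omega|+\sqrt{1+\omega^2}\right)^2,
\label{Lambda}
\end{equation}
which implies $|\mu^2+\nu^2|\geq(\mu^2+\frac14)/\Lambda$. Since $\langle\omega^2\rangle=1/3$, the Cauchy-Schwarz inequality gives $\langle\Lambda\rangle\leq3$. The second form of (\ref{Cavg}) then yields $0<4{\cal C}\leq3/(\mu^2+\frac14)$. Using (\ref{G}) at $\nu=\frac12$, where $Q_0(y)=\arcoth y$, we find
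\begin{equation}
0<{\cal B}(y)\leq\frac{y^2-1}{y}\arcoth y<1 .
\end{equation}
Thus the bulk always enhances the scalar spectrum, and its effect disappears as $y\to1$. For $y\to\infty$ we have $-Q_{i\omega}/(yQ'_{i\omega})=1/(1+i\omega)+O(y^{-2})$, and (\ref{Lambda}) allows us to take the limit under the integral. From (\ref{identity}) with $c=1$,
\begin{equation}
{\cal B}(\infty)=\frac23\left\langle1-\frac{1}{2(1+i\omega)}\right\rangle=\frac23\left(1-\frac{\pi^2}{24}\right)\simeq0.3925 .
\label{Binf}
\end{equation}

Finally, we combine (\ref{P0}) with (\ref{sum}) and expand $1/c_{\rm s}$ using (\ref{thetadot}):
\begin{equation}
{\cal P}_{\rm S}=\frac{\kappa_4^2yH^2}{8\pi^2\varepsilon_1}\left[1-(2-g)\varepsilon_1-Cs\right],\qquad
g(y)=\frac{y+1}{6y}+{\cal B}(y).
\label{PS}
\end{equation}
For a canonical inflaton the same formula holds with $g={\cal B}$.

\subsection{Comparison with the Wronskian method}

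For the coefficient (\ref{Binf}), Table I of Ref.~\citen{KMW} lists $1.21$, $1.15$ and $1.14$, at $\varepsilon_1=1/101$, $1/76$ and $3/203$. Moreover, the expansion of the real-time mode functions in $\alpha$ fails for $-k\tau\gtrsim1/\alpha$\cite{KMRWH}, which might cast doubt on (\ref{sum}). We therefore check (\ref{Binf}) by matched asymptotic expansions, which cover that region as well.

Let $y\to\infty$, $x=-k\tau$ and $u=\xi-\xi_{\rm b}$. In terms of a rescaled density perturbation $\Xi$ and a rescaled bulk field $\Psi$, the equations are\cite{KMRWH}
\begin{equation}
\Xi_{,xx}+\Xi=-\frac{\alpha}{x}\Psi_{\rm b},\qquad
\left[\Psi_{,u}-\tfrac12\Psi\right]_{\rm b}=x\,\Xi,\qquad
\Psi_{,xx}+\Psi=\frac{\Psi_{,uu}-\frac14\Psi}{x^2}.
\end{equation}
Our $\alpha$ is called $2\beta^2$ in Ref.~\citen{KMRWH}. The conserved Wronskian is that of $\Xi$ plus $\alpha\int du$ times that of $\Psi$. The growing (g) and decaying (d) solutions found there can be written as
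\begin{equation}
\Psi=-\sum_L(-1)^{\lfloor L/2\rfloor}m_Lb_L\,xj_L(x)\,e^{-(L+1/2)u},\qquad m_L=2-\frac{1}{L+1},
\label{ladder}
\end{equation}
with spherical Bessel functions $j_L$, and with $L$ even for g and odd for d. Summing the recurrence relations (3.9) and (3.10) of that reference gives
\begin{equation}
b_L=1-\alpha\sum_{\substack{0\leq j<L\\ L-j\ {\rm even}}}(h_L-h_j)\,m_jb_j,\qquad h_L=\sum_{i=1}^L\frac1i .
\label{rec}
\end{equation}
For large $L$ this reduces to $(Lb')'+\alpha b=0$. Hence, with a complex constant $U$ for each solution,
\begin{equation}
b_L\simeq{\rm Re}\,U\,J_0(2\sqrt{\alpha L})+{\rm Im}\,U\,Y_0(2\sqrt{\alpha L}),
\label{bessel}
\end{equation}
where $U_{\rm g},U_{\rm d}\to1$ as $\alpha\to0$.

At early times, $x\to\infty$, each solution has two parts. The first comes from a saddle point at large $L$ and was found in Ref.~\citen{KMRWH}. It is a wave confined to a shrinking layer at the brane, with amplitude proportional to $U$. The second is obtained from (\ref{ladder}) at fixed $u>0$:
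\begin{equation}
\Psi_{\rm g}\to-X_{\rm g}(u)\sin x,\qquad \Psi_{\rm d}\to X_{\rm d}(u)\cos x,\qquad X=\sum_Lm_Lb_Le^{-(L+1/2)u}.
\end{equation}
It is a free wave in the bulk. The two parts separate in space. After the common relative phase $\pi/2$ is removed, the real part of the Klein-Gordon product of positive-frequency components is
\begin{equation}
(1,2)={\cal N}\,{\rm Re}(U_1^*U_2)+\alpha\int_0^\infty X_1X_2\,du ,
\label{product}
\end{equation}
with a constant ${\cal N}$. Conservation of the Wronskian gives $({\rm g},{\rm d})=1$. The late-time amplitude of the quantum field is its Wronskian with the decaying solution, so ${\cal P}/{\cal P}_0=({\rm d},{\rm d})$. Therefore $\delta{\cal P}/{\cal P}_0=({\rm d}-{\rm g},{\rm d})$.

To find $U_{\rm d}-U_{\rm g}$, we iterate (\ref{rec}) once for $1\ll L\ll1/\alpha$. The sums of $m_j$ over even and odd $j$ have the same Euler-Maclaurin expansion in $L$, apart from constant terms whose difference is the alternating Abel sum. The same holds for $m_jh_j$. Thus $b^{\rm d}-b^{\rm g}\simeq\alpha(c_0h_L+c_1)$, where
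\begin{gather}
D(q)=\sum_j(-q)^jm_j=\frac{2}{1+q}-\frac{\ln(1+q)}{q},\\
c_0=D(1)=1-\ln2,\qquad c_1=\int_0^1\frac{D(q)-D(1)}{1-q}\,dq=\ln2-\frac12\ln^22 .
\end{gather}
Matching to (\ref{bessel}), with $h_L\simeq\ln L+\gamma_{\rm E}$ and $\pi Y_0\simeq\ln(\alpha L)+2\gamma_{\rm E}$, gives
\begin{equation}
U_{\rm d}-U_{\rm g}\simeq K+i\pi\alpha c_0,\qquad K=\alpha\left[c_1-c_0(\ln\alpha+\gamma_{\rm E})\right].
\label{K}
\end{equation}

Next we need the bulk profiles. For $u\ll1$, with $v=\alpha/u$, the Laplace transforms of $J_0$ and $Y_0$ give
\begin{equation}
X_{\rm g}\simeq X_{\rm d}\simeq\frac{e^{-v}}{u},\qquad
X_{\rm d}-X_{\rm g}\simeq ve^{-v}\left[\frac{K}{\alpha}+c_0\,{\rm Ei}(v)\right]-c_0 ,
\end{equation}
where the last term is again the Abel sum. In particular, $\alpha\int X_{\rm g}X_{\rm d}\,du\to1/2$ as $\alpha\to0$. The bulk wave carries half of the norm, and so ${\cal N}\to1/2$. For $u\gg\alpha$ we may set $b_L=1$. With $q=e^{-u}$,
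\begin{equation}
X_{\rm d}\simeq\sqrt q\left[\frac{1}{1-q}-\frac{1}{1+q}+\frac{\ln(1-q^2)}{2q}\right],\qquad X_{\rm d}-X_{\rm g}\simeq-\sqrt q\,D(q).
\end{equation}
We split the integration at $\alpha\ll u_1\ll1$ and use $\int_0^\infty e^{-2v}{\rm Ei}(v)\,dv=0$, together with
\begin{equation}
\int_0^1\frac{D\,dq}{1+q}=1-\frac{\pi^2}{12}+\frac{\ln^22}{2},\qquad
-\int_0^1D\,\frac{\ln(1-q^2)}{2q}\,dq=\frac{\pi^2}{24}-\frac{\ln^22}{2}.
\end{equation}
The confined wave, the region $u<u_1$ and the region $u>u_1$ contribute, in this order,
\begin{equation}
\frac{\delta{\cal P}}{{\cal P}_0}\simeq\frac K2+\left[\frac K2+\alpha c_0\left(\ln\frac{\alpha}{u_1}+\gamma_{\rm E}\right)\right]
+\alpha\left[c_0\ln u_1-c_1+1-\frac{\pi^2}{24}\right]=\alpha\left(1-\frac{\pi^2}{24}\right).
\end{equation}
All logarithms cancel. Since $\alpha=2\varepsilon_1/3$, this agrees with (\ref{Binf}).

The same calculation explains the earlier result. Equation (20) of Ref.~\citen{KMW} takes the positive-frequency parts of g and d to be proportional. This is true of the confined waves, but not of $X_{\rm g}$ and $X_{\rm d}$. It amounts to evaluating $({\rm d},{\rm d})/({\rm g},{\rm d})$ with only the first term of (\ref{product}), which gives $1+K$. At the three values of $\varepsilon_1$ quoted above, (\ref{K}) yields $K/\varepsilon_1=1.21$, $1.15$ and $1.13$, within about one percent of the published numbers. Those numbers therefore contain a term $\varepsilon_1\ln\varepsilon_1$ that the bulk wave cancels.

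\subsection{The tensor spectrum}

Tensor perturbations obey Neumann conditions on the brane and have the action
\begin{equation}
{\cal S}_{\rm T}=\frac{1}{4\kappa_5^2}\int\frac{d\tau\,d^3x}{\tau^2}\int_{\xi_{\rm b}(\tau)}^{\infty}d\xi\,A^3\left[(\partial_\tau h_{ij})^2-(\nabla h_{ij})^2-\frac{(\partial_\xi h_{ij})^2}{\tau^2}\right].
\label{ST}
\end{equation}
The expansion history enters only through the limit of integration. For constant $\xi_{\rm b}$, there is a $\xi$-independent zero mode and a continuum that decays as $a^{-3/2}$\cite{LMW}. The norm of the zero mode is
\begin{equation}
I=\int_{\xi_{\rm b}}^\infty A^3d\xi=\frac{\ell}{2H^2yf},\qquad
\frac{1}{f(y)}=y^2-y(y^2-1)\arcoth y=\sum_{j=0}^{\infty}\frac{2y^{-2j}}{(2j+1)(2j+3)} .
\label{f}
\end{equation}
The function $f$ increases from $f(1)=1$ to $f(\infty)=3/2$. Differentiating with respect to $\xi_{\rm b}$ gives $d\ln I/d\ln A_{\rm b}=A_{\rm b}^3\tanh\xi_{\rm b}/I=2f$.

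Now consider the trajectory $A(\xi_{\rm b}(\tau))=A_*(-k\tau)^{-\varepsilon_1}$. The induced metric has $a=-A/\tau$ and $dt=a\,d\tau\,[1+O(\varepsilon_1^2)]$, so $H=(1+\varepsilon_1)/A$. This is the slow-roll background to first order, provided that
\begin{equation}
A_*=(1+\varepsilon_1)/H_*,
\label{Astar}
\end{equation}
where $H_*$ is the Hubble rate at $k=aH$.

To first order, displacing the boundary changes (\ref{ST}) by $-\delta\xi_{\rm b}(\tau)$ times the integrand on the unperturbed brane. This is a local quadratic interaction, and its $\partial_\xi h_{ij}$ part vanishes on the unperturbed modes. It drives the KK modes only through derivatives of the zero mode, which redshift away. Hence the zero mode alone survives at late times.

In the first-order in-in correction to the two-point function of the zero mode, both fields in the interaction are contracted with external zero modes. The KK modes therefore drop out. To this order, we may restrict (\ref{ST}) to $\xi$-independent fields.

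Each of the two polarizations is then described by (\ref{SL}), with $Z^2=I(\xi_{\rm b}(\tau))/(2\kappa_5^2\tau^2)$. The exponent is $s_{\rm T}=2f\varepsilon_1$. By (\ref{Astar}), $I$ at $-k\tau=1$ exceeds its de Sitter value for $H=H_*$ by the factor $1+s_{\rm T}$. We obtain
\begin{equation}
{\cal P}_{\rm T}=\frac{2\kappa_4^2H^2}{\pi^2}\,yf\left[1-2(C+1)f\varepsilon_1\right].
\label{PT}
\end{equation}
The prefactor is the result of Ref.~\citen{LMW}. The bracket confirms the mapping rule of Ref.~\citen{KKT} for smooth evolution at first order.

\section{Observational parameters}

\subsection{Second-order expressions}

We differentiate (\ref{PS}) using $d/d\ln k=(1-\varepsilon_1)^{-1}d/dN$, and we divide (\ref{PT}) by (\ref{PS}). This gives our main result,
\begin{align}
n_{\rm s}&=1-(3-y^{-2})\varepsilon_1-\varepsilon_2-\left(c_{11}\varepsilon_1^2+c_{12}\varepsilon_1\varepsilon_2+C\varepsilon_2\varepsilon_3\right),\label{ns}\\
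r&=16f\varepsilon_1\left(1+C\varepsilon_2-c_r\varepsilon_1\right),\label{r}
\end{align}
where
\begin{align}
c_{11}&=3-y^{-2}+\frac{y^2-1}{y}\left(g_{,y}-\frac{2C}{y^3}\right),\\
c_{12}&=3-g+C(3-y^{-2}),\\
c_r&=g+2(f-1)+C(2f-3+y^{-2}).
\end{align}
The functions $g$ and $f$ are given by (\ref{B}), (\ref{PS}) and (\ref{f}). The term with $g_{,y}$ vanishes in both limits, because $Q_{i\omega}(y)$ is only logarithmically singular at $y=1$, while the corrections to (\ref{Binf}) are of order $y^{-2}$.

For $y\to1$ we find $c_{11}=2$, $c_{12}=2C+8/3$ and $c_r=1/3$, which are the coefficients of Steer and Vernizzi\cite{Steer}. For $y\to\infty$,
\begin{align}
n_{\rm s}&=1-3\varepsilon_1-\varepsilon_2-3\varepsilon_1^2-\left(3C+\frac{13}{6}+\frac{\pi^2}{36}\right)\varepsilon_1\varepsilon_2-C\varepsilon_2\varepsilon_3,\label{nsH}\\
r&=24\varepsilon_1\left[1+C\varepsilon_2-\left(\frac{11}{6}-\frac{\pi^2}{36}\right)\varepsilon_1\right].\label{rH}
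\end{align}
The leading terms are the known ones\cite{MWBH,LMW,Calcagni}, and they already differ from those used in Ref.~\citen{Source}.

The ratio of the prefactors in (\ref{PT}) and (\ref{PS}) is $8s_{\rm T}$, so $d\ln s_{\rm T}/dN=s-s_{\rm T}$. The tensor index and $r$ can then be written as
\begin{equation}
n_{\rm T}=-s_{\rm T}\left[1+\varepsilon_1+(C+1)(s-s_{\rm T})\right],\qquad
r=8s_{\rm T}\left[1+(2-g)\varepsilon_1+Cs-(C+1)s_{\rm T}\right].
\end{equation}
Their ratio yields the second-order consistency relation
\begin{equation}
n_{\rm T}=-\frac r8\left[2-n_{\rm s}-\frac{1-g}{f}\,\frac{r}{16}\right].
\label{consistency}
\end{equation}
At leading order, this relation is the same as in standard cosmology\cite{Huey}. The degeneracy was expected to break at the next order\cite{Calcagni2,Seery}, and (\ref{consistency}) shows by how much. For a tachyon, $(1-g)/f$ equals $2/3$ at low energy and $(6+\pi^2)/54$ at high energy. For a canonical field, the two values are $1$ and $(12+\pi^2)/54$.

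\subsection{The constant-roll model}

The predictions of the constant-roll model follow by inserting (\ref{eps}) into (\ref{ns}) and (\ref{r}). We compare them with the combined Planck, SPT, ACT and BICEP/Keck constraints\cite{Balkenhol}, $n_{\rm s}=0.9682\pm0.0032$ and $r<0.034$, the latter at 95\% confidence.

The reference point of Ref.~\citen{Source} is $\eta=-0.013$ and $N_{\rm f}=70$, for which $\varepsilon_1=0.002475$ and $\varepsilon_2=0.03095$. The RSII formulas of that paper give $(n_{\rm s},r)=(0.9641,0.039)$. Equations (\ref{nsH}) and (\ref{rH}) give $(0.9617,0.058)$, well above the limit on $r$.

More generally, $\varepsilon_1$ increases with $\eta$ at fixed $N_{\rm f}$, so the limit on $r$ imposes a negative upper bound on $\eta$. For $\eta<0$, (\ref{eps}) implies $0<\partial\varepsilon_1/\partial\eta\leq(2N_{\rm f}+1)\varepsilon_1$. In the allowed range $\varepsilon_1\lesssim0.0022$, so this derivative is below $2/5$ for $N_{\rm f}\leq70$. Hence
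\begin{equation}
n_{\rm s}\simeq1+2\eta-(5-y^{-2})\varepsilon_1
\end{equation}
also increases with $\eta$, and it is largest when the limit on $r$ is saturated. Table~\ref{tab} lists these largest values.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
Regime & $N_{\rm f}$ & $\eta$ & $n_{\rm s}$ & $(0.9682-n_{\rm s})/0.0032$\\
\hline
$y\to1$ & 60 & $-0.0186$ & 0.9541 & 4.4\\
$y\to1$ & 70 & $-0.0144$ & 0.9625 & 1.8\\
$y\to\infty$ & 60 & $-0.0233$ & 0.9460 & 6.9\\
$y\to\infty$ & 70 & $-0.0186$ & 0.9556 & 3.9\\
\hline
\end{tabular}
\caption{The largest $\eta$ and $n_{\rm s}$ compatible with $r\leq0.034$, from (\ref{eps}), (\ref{ns}) and (\ref{r}). The last column measures the distance from the central value of $n_{\rm s}$ and is not a joint likelihood.}
\label{tab}
\end{table}

At leading order and fixed $\eta$, increasing $y$ or decreasing $N_{\rm f}$ raises $r$ and lowers $n_{\rm s}$. The second-order terms in $n_{\rm s}$ are of order $10^{-4}$ here. Consequently, $r<0.034$ and $N_{\rm f}\leq60$ imply $n_{\rm s}\lesssim0.954$ for every brane tension. This conclusion assumes that constant roll lasts until $\varepsilon_1=1$. It need not hold if another mechanism ends inflation earlier.

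\section{Summary and conclusions}

We have solved tachyon constant-roll inflation in RSII cosmology for any brane tension and established its attractor property beyond linear order. We have derived the scalar and tensor spectra, (\ref{PS}) and (\ref{PT}), including the bulk gravitons at next-to-leading order. The high-energy value of the scalar correction, $(2/3-\pi^2/36)\varepsilon_1$, was obtained by two independent methods. It corrects the earlier numerical value, which did not account for the free bulk wave.

The expressions (\ref{ns}), (\ref{r}) and (\ref{consistency}) apply to any slow-roll potential, for a tachyon or a canonical field. For constant roll, they show that the standard and RSII predictions differ substantially. At high energy, the brane raises $r$ by about 50\% and lowers $n_{\rm s}$, and the model conflicts with current data even for $N_{\rm f}=70$. Since the action (\ref{action}) does not assume slow roll, it could also be used to study large $|\eta|$ or a small sound speed.

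\end{document}
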